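\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ku}{\mathbbm{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bL}{\overline{L}}
\newcommand{\sH}{\mathsf H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\comod}{\operatorname{comod}}
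\newcommand{\FPdim}{\operatorname{FPdim}}

\title{Tensor subcategories of equivariantizations and extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We parameterize the tensor subcategories of the middle term of any exact sequence of tensor categories, over any field and with no finiteness or semisimplicity assumption. In particular, the Galindo--Jones classification holds for every action of an affine group scheme on a tensor category. The main step is that a tensor subcategory of an extension is again an extension. We apply this to the second isomorphism theorem for Hopf algebras and to the Hopf subalgebras of bicrossed products.
\end{abstract}

\maketitle

\section{Introduction}

Equivariantization builds a tensor category $\cC^G$ from an action of a group $G$ on a tensor category $\cC$, and one would like to read its subcategories off the action. Galindo and Jones \cite{GJ} did this for a finite group and a fusion category over an algebraically closed field of characteristic zero. They showed that fusion subcategories of $\cC^G$ correspond to triples $(\cE,H,\eta)$, where $\cE\le\cC$ is invariant, $H\le G$ is normal, and $\eta$ is an equivariant trivialization of the action of $H$ on $\cE$. They report that A.~Levin had found this earlier. We prove that the same statement holds for every affine group scheme acting on any tensor category over any field (Theorem \ref{schemes}), and we also treat infinite abstract groups (Corollary \ref{abstract}).

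Both results come from a parameterization for an arbitrary exact sequence $\comod L\to\cB\to\cC$ in the sense of Brugui\`eres and Natale \cite{BN}, where no group need act (Theorem \ref{main}). The normal subgroup becomes a Hopf subalgebra $K\le L$, and the third datum is a lifting of $\cE$ over $K$. This form of the theorem has no further hypothesis. If $L$ is faithfully flat over $K$, liftings are the same as equivariant trivializations, which are the solutions of explicit equations. That condition is automatic if $L$ is commutative or if $\cB$ is finite or semisimple. It can fail in general \cite{Sk}, and then we claim only the description by liftings.

Extensions of Hopf algebras give exact sequences of comodule categories, so the theorem describes their Hopf subalgebras. For the bicrossed products $\ku^G\#\ku\Gamma$ of a matched pair of groups, such a description was given by Burciu \cite{Bu} in the cocentral case and in \cite{GJ} in the central case. In each of these, one of the two actions is trivial. We treat all matched pairs (Theorem \ref{bicrossed}). We also obtain the second isomorphism theorem for an arbitrary Hopf subalgebra of an extension (Corollary \ref{hopf}). Versions under additional hypotheses appear in \cite{Na,CHK}.

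The closest nonsemisimple results that we know concern finite categories. Arreola and Gelaki \cite{AG} classified the tensor subcategories of $\Rep D(G)=\operatorname{Coh}(G)^G$ for a finite group scheme $G$, extending the untwisted case of \cite{NNW}. Shimizu and Yadav \cite{SY} matched the subcategories of a finite tensor category with the subalgebras of the canonical algebra in its center. A new difficulty arises for infinite categories. A tensor functor need not be dominant onto its image, and may even be fully faithful without being an equivalence onto it. Restriction from $SL_2$ to a Borel subgroup is an example. The argument of \cite{GJ} needs to exclude this. We show that it never happens for the restriction of $\cB\to\cC$ to a tensor subcategory, by reducing dominance to a condition on individual simple objects (Theorem \ref{criterion}).

Section \ref{prelim} fixes notation, and Section \ref{restriction} proves the result on restrictions. The parameterization is in Section \ref{param}; its division into liftings and trivializations is modeled on \cite{GJ}. Section \ref{groups} deals with group actions and Section \ref{applications} with Hopf algebras.

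\section{Preliminaries}\label{prelim}

The field $\ku$ is arbitrary. A \emph{tensor category} is an essentially small $\ku$-linear abelian rigid monoidal category with objects of finite length, finite-dimensional morphism spaces and $\End(\one)=\ku$; see \cite{EGNO}. Tensor functors are exact, linear and strong monoidal, and hence faithful. A \emph{tensor subcategory} is a full subcategory containing $\one$ and closed under finite sums, subquotients, tensor products and both duals. All Hopf algebras and Hopf subalgebras have bijective antipode $S$, and $\comod L$ denotes the finite-dimensional right comodules.

We write $\widehat\cC$ for the ind-completion of $\cC$, and extend functors and natural transformations to it by filtered colimits. Vector spaces are identified with sums of copies of $\one$, which we call \emph{trivial} objects. As a linear category, $\widehat\cC$ is a category of comodules over a coalgebra \cite[\S1.9]{EGNO}, so we may write morphisms on elements. A formula in $y\ot y'$ abbreviates the corresponding identity of morphisms on $Y\ot Y'$.

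For $N\in\cC$, let $\langle N\rangle$ be the full subcategory of subquotients of the objects $N^n$. It is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra \cite[Proposition 2.14]{De}. A projective object of $\langle N\rangle$ is a subquotient, and therefore a subobject, of some $N^n$.

Let $F:\cB\to\cC$ be a tensor functor. Its \emph{image} is the tensor subcategory of subquotients of the objects $FX$. Its \emph{kernel} $\cA$ consists of the $X$ with $FX$ trivial. By reconstruction, $\cA=\comod L$ for a Hopf algebra $L$, and the tensor subcategories of $\cA$ are the categories $\comod K$ for Hopf subalgebras $K\le L$.

Following \cite{BN}, we call $F$ \emph{dominant} if each object of $\cC$ is a quotient of some $FX$. We call it \emph{normal} if the largest trivial subobject of each $FX$ comes from a subobject $X_0\subseteq X$. By duality, subobjects and quotients may be interchanged in both definitions. If $F$ is normal and dominant, then $\cA\to\cB\to\cC$ is an \emph{exact sequence}.

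For normal $F$, put $[X,X']=({}^*X\ot X')_0\in\cA$. This comodule has underlying space $\Hom(FX,FX')$ and is functorial in $X'$. Evaluation is a morphism $X\ot[X,X']\to X'$ in $\cB$.

Any tensor functor $F$ has a lax monoidal right adjoint $R:\widehat\cC\to\widehat\cB$. It preserves filtered colimits, and rigidity gives the projection formula $X\ot RY\cong R(FX\ot Y)$. The object $A=R\one$ is an algebra, and $R$ takes values in the category $\widehat\cB_A$ of right $A$-modules. As such it has the left adjoint
\[
\Phi:\widehat\cB_A\to\widehat\cC,\qquad \Phi M=FM\ot_{FA}\one .
\]
We have $\Phi(X\ot A)=FX$ and $RFX=X\ot A$, so $\Phi$ induces isomorphisms
\begin{equation}\label{free}
\Hom_A(X\ot A,X'\ot A)\cong\Hom(FX,FX').
\end{equation}
Since $\Hom(X,A)=\Hom(FX,\one)$, the functor $F$ is normal exactly when $A\in\widehat\cA$. In that case $A$ is the regular comodule algebra $L$. By the fundamental theorem of Hopf modules, $A$ is then simple in $\widehat\cB_A$, and $V\ot A\cong A^{\dim V}$ for $V\in\cA$.

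The next lemma is of a familiar kind (compare \cite{BN,SS}). We prove it because we do not assume that $R$ preserves finite length.

\begin{lemma}\label{exactR}
If $F$ is normal and dominant, then $R$ is exact and $\Phi$ is an equivalence.
\end{lemma}

\begin{proof}
Let $p:Y\to FX$ be an epimorphism in $\cC$. Pull back $\id\ot p$ along the coevaluation $\one\to F({}^*X)\ot FX$, and cover the pullback by an object $FW$. This gives an epimorphism $s:FW\to\one$ such that $\id_{FX}\ot s$ factors through $p$. The module map $Rs:RFW\to A$ is nonzero, hence onto. So $R(\id_{FX}\ot s)=\id_X\ot Rs$ is onto, and therefore $Rp$ is onto.

Now let $p:Y\to Y'$ be any epimorphism in $\cC$, and let $X\subseteq RY'$ have finite length. The previous case, applied to the pullback of $p$ along $FX\to Y'$, shows that $X$ lies in the image of $Rp$. Thus $R$ is exact, and so it preserves colimits. The unit and counit of $(\Phi,R)$ are invertible on the objects $X\ot A$ and $FX$. Every object has a presentation by sums of these, so they are always invertible.
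\end{proof}

For an exact sequence we put $T=FR$. This is an exact comonad on $\widehat\cC$, with coproduct $\delta$ and counit $\varepsilon$, and $\varepsilon$ is onto by dominance. By Beck's theorem, $\widehat\cB$ is the category of $T$-comodules $(Z,\rho_Z:Z\to TZ)$. If $m:TY\ot TY'\to T(Y\ot Y')$ denotes the lax monoidal structure, then $\rho_{Z\ot Z'}=m(\rho_Z\ot\rho_{Z'})$. We have $T\one=L$, so each $TY$ is an $L$-bimodule. Write $r_l$ for right multiplication by $l\in L$. Monoidality of $\varepsilon$ and $\delta$ gives
\begin{equation}\label{delta}
\varepsilon(yl)=\varepsilon(y)\varepsilon(l),\qquad
\delta(yl)=T(r_{l_1})(\delta y)\,l_2 .
\end{equation}
For a comodule $Z$, the projection formula reads
\begin{equation}\label{proj}
Z\ot L\cong TZ,\qquad z\ot l\mapsto\rho_Z(z)l .
\end{equation}

\section{Restriction of exact sequences}\label{restriction}

Throughout this section $F:\cB\to\cC$ is a normal tensor functor. In positive characteristic, Clifford's theorem can fail: $FX$ need not be semisimple for simple $X$, even if $F$ is dominant. We use the following substitute.

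\begin{definition}
Let $X\in\cB$ be simple and put $N=FX$. Let $J_X\subseteq\End(N)$ consist of the maps that factor through a projective object of $\langle N\rangle$. We say that $X$ has the \emph{Clifford property} if
\begin{enumerate}
\item[(C1)] every object of $\langle N\rangle$ is a quotient of some $N^n$;
\item[(C2)] $J_X$ is a subcomodule of $[X,X]$.
\end{enumerate}
\end{definition}

Both conditions hold when $N$ is semisimple.

\begin{lemma}\label{factors}
If $F$ is dominant and $X$ is simple, then every composition factor of $N=FX$ is a quotient of $N$.
\end{lemma}

\begin{proof}
Choose a simple quotient $N\to E'$. Its adjoint $X\to RE'$ is nonzero, hence injective. Together with exactness of $T$, this gives
\[
N\hookrightarrow TE',\qquad N\ot L\cong TN\twoheadrightarrow TE'.
\]

We describe the $A$-bimodules in $\widehat\cB$ in two ways. Since $\Phi$ is an equivalence of left $\widehat\cB$-module categories, it identifies them with the left $L$-modules in $\widehat\cC$. Lemma \ref{exactR} for the reversed tensor products shows that $M\mapsto\one\ot_{FA}FM$ identifies them with the right $L$-modules in $\widehat\cC$. The bimodule $A\ot RE'$ corresponds to $L\ot E'$ under the first equivalence and to $TE'$ under the second.

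A simple subquotient of the left $L$-module $L\ot E'$ is, as an object, a sum of copies of $E'$. It therefore receives a nonzero $L$-linear map from $L\ot E'$, and so is a quotient of $L\ot E'$. Transporting this fact, we see that every simple subquotient of the right $L$-module $TE'$ is a quotient of $TE'$.

Write $\langle N\rangle$ as the category of modules over a finite-dimensional algebra $\Lambda$. Then $TE'$ is a $(\Lambda,L)$-bimodule. Let $E$ be a composition factor of $N$. Since $N\subseteq TE'$, some layer of the finite filtration of $TE'$ by powers of the radical of $\Lambda$ has a nonzero $E$-isotypic component. This component is a bimodule, so it has a simple subquotient $W$. As an object, $W$ is a sum of copies of $E$. We obtain epimorphisms $N\ot L\to TE'\to W\to E$, and thus $\Hom(N,E)\neq0$.
\end{proof}

\begin{lemma}\label{clifford}
If $F$ is dominant, then every simple $X\in\cB$ has the Clifford property.
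\end{lemma}

\begin{proof}
Let $N=FX$, and let $p:Q\to N$ be a projective cover in $\langle N\rangle$. By Lemma \ref{factors}, $Q$ is a generator. Fix an embedding $Q\subseteq N^n$.

The map $Rp$ is onto, and the unit embeds $X$ in $RN$. Hence $Rp$ restricts to an epimorphism $q:Z\to X$ for some $Z\subseteq RQ$ of finite length. By naturality of the counit, $Fq$ factors through $p$. Conversely, $FZ\subseteq TQ\subseteq N^n\ot L$ lies in $\langle N\rangle$, so $p$ factors through $Fq$. Therefore $J_X$ is the image of $[X,Z]\to[X,X]$, which proves (C2).

A simple subobject $E\subseteq Q$ is a quotient of $N$, by Lemma \ref{factors}. The composite $N\to E\to Q\to N^n$ is nonzero, so $J_X\ne0$. By (C2) and the simplicity of $X$, the evaluation $X\ot J_X\to X$ is onto. Thus there is a map $N^r\to Q$ whose composite with $p$ is onto. Since $p$ is a projective cover, that map is onto. This proves (C1).
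\end{proof}

The next lemma does not assume dominance. We write $\ell$ for length; the length of an $A$-module is taken in $\widehat\cB_A$.

\begin{lemma}\label{length}
If $X$ has the Clifford property, then $\ell(X\ot A)=\ell(FX)$, and $\Phi$ sends the composition factors of $X\ot A$ to simple objects.
\end{lemma}

\begin{proof}
Put $\mathcal M=\langle FX\rangle$, and let $\mathcal N$ be the category of $A$-modules $M$ with $FM\in\widehat{\mathcal M}$. It contains $X\ot A$ and is closed under sums and subquotients. It suffices to prove that $\Phi:\mathcal N\to\widehat{\mathcal M}$ is an equivalence.

By (C1), a projective generator $Q$ of $\mathcal M$ is a summand of some $(FX)^n$. By \eqref{free}, $Q=\Phi P$ for a summand $P$ of $X^n\ot A$. The module $P$ is compact, and $\Phi$ induces $\End(P)\cong\End(Q)$. As $\Phi$ preserves colimits, we need only show that $P$ is a projective generator of $\mathcal N$.

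Let $M\to P$ be onto in $\mathcal N$. There is a subobject $Z\subseteq M$ with $Z\in\cB$ such that $Z\ot A\to M\to P$ is onto. Applying $\Phi$ gives an epimorphism $FZ\to Q$ in $\mathcal M$. It splits, and the splitting lifts by \eqref{free}. So $P$ is projective.

We have $J_X\ne0$, so by (C2) the evaluation $e:X\ot J_X\to X$ is an epimorphism in $\cB$. The map $Fe$ factors through some $Q^r$. By \eqref{free}, $e\ot\id_A$ factors through $P^r$, so $P$ generates $X\ot A$. If $X'$ is simple and $FX'\in\mathcal M$, then $[X,X']\ne0$ by (C1). Hence $X'\ot A$ is a quotient of
\[
X\ot[X,X']\ot A\cong(X\ot A)^{\dim[X,X']},
\]
and $P$ generates it too. Since $P$ is projective, induction on length shows that it generates $Z\ot A$ whenever $FZ\in\mathcal M$. These modules generate $\mathcal N$.
\end{proof}

\begin{theorem}\label{criterion}
A normal tensor functor $F:\cB\to\cC$ is dominant onto its image if and only if every simple object of $\cB$ has the Clifford property.
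\end{theorem}

\begin{proof}
We may replace $\cC$ by the image. Necessity is Lemma \ref{clifford}.

For the converse, let $\mathcal F$ be the category of $A$-modules of finite length. Each of them is a quotient of a free module $Z\ot A$ with $Z\in\cB$. For a simple module, $Z$ can be taken simple. By Lemma \ref{length}, $\Phi$ preserves simple objects, and $\ell(Z\ot A)=\ell(FZ)$ for all $Z\in\cB$. Right exactness gives $\ell(\Phi M)\le\ell(M)$ on $\mathcal F$. For an exact sequence $0\to M'\to Z\ot A\to M\to0$ it also gives
\[
\ell(M')+\ell(M)=\ell(FZ)\le\ell(\Phi M')+\ell(\Phi M).
\]
So $\Phi$ preserves length, and hence is exact and faithful on $\mathcal F$.

Next we embed each $M\in\mathcal F$ in a free module. Write $M$ as the cokernel of $Z_1\ot A\to Z_0\ot A$, and let $f:FZ_1\to FZ_0$ be the corresponding map. Its dual $f^*$ comes from a map $Z_0^*\ot A\to Z_1^*\ot A$. Covering the kernel of that map by a free module gives an exact sequence $FZ\to F(Z_0^*)\to F(Z_1^*)$. Dualizing back gives an exact sequence
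\[
FZ_1\xrightarrow{f}FZ_0\to F({}^*Z).
\]
By \eqref{free} it lifts to a complex of free modules. This complex is exact because $\Phi$ is exact and faithful. Thus $M\subseteq{}^*Z\ot A$.

Every object of $\mathcal F$ now has a presentation and a copresentation by free modules. Hence \eqref{free} implies that $\Phi$ is fully faithful on $\mathcal F$.

Finally, let $0\ne Y\subseteq\Phi M$. A simple subobject of $Y$ is a composition factor of $\Phi M$, so it is isomorphic to some $\Phi M_0$. By fullness, it comes from a submodule $M_0\subseteq M$. Passing to $M/M_0$ and using induction on length, we find that $Y$ comes from a submodule of $M$. Every subquotient of $FZ=\Phi(Z\ot A)$ therefore lies in $\Phi(\mathcal F)$, and so is a quotient of some $FZ'$.
\end{proof}

\begin{corollary}\label{second}
Let $\cA\to\cB\to\cC$ be an exact sequence, and let $\cD\le\cB$ be a tensor subcategory with image $\cE\le\cC$. Then $\cA\cap\cD\to\cD\to\cE$ is an exact sequence.
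\end{corollary}

\begin{proof}
The restriction of $F$ to $\cD$ is normal. For simple $X\in\cD$, the category $\langle FX\rangle$, the object $[X,X]$ and its subobjects are the same for $F|_\cD$ as for $F$. Apply Theorem \ref{criterion} first to $F$ and then to $F|_\cD$.
\end{proof}

\begin{remark}
Normality cannot be omitted, even if $R$ is exact. Let $P\le SL_2$ be a Borel subgroup, embedded diagonally in $SL_2\times P$. The restriction functor $\Rep(SL_2\times P)\to\Rep P$ is essentially surjective. Its right adjoint is exact, because the quotient variety is affine. The subcategory $\Rep SL_2$ has image $\Rep P$, but only the dominant characters of $P$ embed in representations of $SL_2$.
\end{remark}

\section{The Parametrization}\label{param}

Fix an exact sequence $\comod L\to\cB\to\cC$, and regard objects of $\widehat\cB$ as $T$-comodules. A tensor subcategory $\cE\le\cC$ is \emph{invariant} if $T(\cE)\subseteq\widehat\cE$. We say that $\cD\le\cB$ has \emph{type} $(\cE,K)$ if its image is $\cE$ and $\cD\cap\comod L=\comod K$. In that case $\cE$ is invariant, by \eqref{proj} and exactness of $T$.

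Let $\cE$ be invariant and let $K\le L$ be a Hopf subalgebra.

\begin{definition}
A \emph{lifting} of $\cE$ over $K$ is a subfunctor $U\subseteq T|_\cE$ such that
\begin{enumerate}
\item[(L1)] $U\one=K$ and $m(UY\ot UY')\subseteq U(Y\ot Y')$;
\item[(L2)] $U$ is exact, and multiplication $UY\ot_KL\to TY$ is invertible;
\item[(L3)] $\delta(UY)\subseteq UUY$.
\end{enumerate}
\end{definition}

For a finite group action and $K=\ku^{G/H}$, the object $UY$ is obtained by giving $Y$ an $H$-equivariant structure and inducing to $G$. Thus $U$ plays the role of an invariant lifting to $\cC^H$ in \cite{GJ}.

\begin{lemma}\label{liftings}
The assignment
\[
U\longmapsto\cD_U=\{Z\in\cB:\ FZ\in\cE,\ \rho_Z(Z)\subseteq UZ\}
\]
is a bijection from liftings of $\cE$ over $K$ to tensor subcategories of type $(\cE,K)$. Its inverse sends $\cD$ to the functor $U_\cD$, where $U_\cD Y$ is the largest subcomodule of $TY$ lying in $\widehat\cD$.
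\end{lemma}

\begin{proof}
Let $\cD$ have type $(\cE,K)$. Then $U_\cD$, viewed as a functor to $\widehat\cD$, is right adjoint to $F|_\cD$. It is exact by Corollary \ref{second} and Lemma \ref{exactR}. Conditions (L1) and (L3) hold because $m$ and $\delta$ are comodule maps and $\widehat\cD$ is closed under tensor products and quotients. For $Z\in\cD$, the isomorphism \eqref{proj} restricts to $Z\ot K\cong U_\cD Z$, so the map in (L2) is invertible at $Z$. By Corollary \ref{second}, each $Y\in\cE$ has a presentation by such objects. Now (L2) follows from right exactness. Since $\rho_Z$ is an injective comodule map, the subcategory attached to $U_\cD$ is $\cD$.

Conversely, let $U$ be a lifting. Then $\cD_U$ is closed under sums and quotients. It is closed under tensor products by (L1). It is closed under subobjects, because exactness gives $UZ\cap TZ'=UZ'$ for $Z'\subseteq Z$. Its intersection with $\comod L$ is $\comod K$. By (L3), $UY$ is a comodule in $\widehat{\cD_U}$. By (L2) and \eqref{delta}, $\varepsilon:UY\to Y$ is onto. So every object of $\cE$ is a quotient of $FZ'$ for some $Z'\in\cD_U$.

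To check closure under duals, let $Z\in\cD_U$ and choose an epimorphism $f:FZ'\to F(Z^*)$ with $Z'\in\cD_U$. By normality, the associated pairing $F(Z'\ot Z)\to\one$ factors through a quotient $Z'\ot Z\to V$ with $V\in\comod L$. Then $V\in\comod K$, and hence $V^*\in\cD_U$. The composite $V^*\ot Z'\ot Z\to V^*\ot V\to\one$ defines a morphism $q:V^*\ot Z'\to Z^*$. Since $f$ factors through $Fq$, the map $q$ is onto. So $Z^*\in\cD_U$. The other dual is treated symmetrically.

Finally, a comodule map $j:Z\to TY$ equals $T(\varepsilon j)\rho_Z$. If $Z\in\cD_U$, it therefore lands in $UY$. Thus $U_{\cD_U}=U$.
\end{proof}

We now replace liftings by equations. Put $\bL=L/K^+L$, where $K^+=K\cap\ker\varepsilon$. This is a right $L$-module coalgebra. The map $l\mapsto\overline{l_2}\ot S(l_1)l_3$ vanishes on $K^+L$, so we can define
\[
\kappa:TY\ot\bL\to\bL\ot TY,\qquad
\kappa(y\ot\overline l)=\overline{l_2}\ot yS(l_1)l_3 .
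\]
Its inverse is $\overline l\ot y\mapsto yS^{-1}(l_3)l_1\ot\overline{l_2}$. Given a natural transformation $\eta_Y:TY\to Y\ot\bL$ on $\cE$, set
\[
c_Z=\eta_Z\rho_Z:Z\to Z\ot\bL,\qquad
\lambda_Y=T(\eta_Y)\delta_Y:TY\to\bL\ot TY .
\]
Here $Z$ is any $T$-comodule in $\widehat\cE$, and we identify $T(Y\ot\bL)$ with $\bL\ot TY$.

\begin{definition}\label{trivdef}
We call $\eta$ an \emph{equivariant trivialization} of $\cE$ over $K$ if
\begin{enumerate}
\item[(T1)] $(\id\ot\varepsilon)\eta_Y=\varepsilon_Y$ and $(\id\ot\Delta)\eta_Y=(\eta_Y\ot\id)c_{TY}$;
\item[(T2)] $\eta_\one(l)=\overline l$, $\eta(ay)=\varepsilon(a)\eta(y)$ for $a\in K$, and
\[
\eta_{Y\ot Y'}\,m=(\id_Y\ot\widetilde\eta_{Y'})(\eta_Y\ot\id_{TY'}),
\quad\text{where }\widetilde\eta(\overline l\ot y)=\eta(ly);
\]
\item[(T3)] $\lambda_Y=\kappa\,c_{TY}$.
\end{enumerate}
\end{definition}

We use faithfully flat descent in the following form \cite{Sc}. Suppose that $L$ is faithfully flat as a left $K$-module. Consider right $L$-modules $M$ with a left $\bL$-coaction satisfying
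\begin{equation}\label{hopfmodule}
\lambda(yl)=\lambda(y)(l_1\ot l_2).
\end{equation}
Then $N\mapsto N\ot_KL$ is an equivalence from right $K$-modules to such objects, with inverse $M\mapsto\{y:\lambda(y)=\overline1\ot y\}$. Indeed, the isomorphism $M\ot_KL\to\bL\ot M$, $y\ot l\mapsto\overline{l_1}\ot yl_2$, identifies these coactions with descent data.

\begin{lemma}\label{trivializations}
Suppose that $L$ is faithfully flat over $K$. The formula
\begin{equation}\label{eta}
\eta_Y(ul)=\varepsilon(u)\ot\overline l\qquad(u\in UY,\ l\in L)
\end{equation}
gives a bijection between liftings and equivariant trivializations of $\cE$ over $K$. An object $Z\in\cB$ with $FZ\in\cE$ lies in $\cD_U$ if and only if $c_Z=\id\ot\overline1$.
\end{lemma}

\begin{proof}
Let $U$ be a lifting. By (L2), formula \eqref{eta} defines a natural transformation. From \eqref{delta} and (L3) we get
\[
c_{TY}(ul)=ul_1\ot\overline{l_2},\qquad
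\lambda_Y(ul)=\overline{l_1}\ot ul_2 .
\]
These formulas give (T1). They also give (T3), because
\[
\kappa(ul_1\ot\overline{l_2})=\overline{l_3}\ot ul_1S(l_2)l_4=\overline{l_1}\ot ul_2 .
\]
By (L1) and \eqref{eta}, $\eta m=\varepsilon\ot\eta$ on $UY\ot TY'$. For $Y=\one$ this says that $\eta(ay')=\varepsilon(a)\eta(y')$. In general it gives
\[
\eta m(ul\ot y')=\eta m(u\ot ly')=\varepsilon(u)\ot\eta(ly'),
\]
which proves (T2). By descent, $UY$ is the subobject of coinvariants of $\lambda_Y$. So $\eta$ determines $U$.

Conversely, let $\eta$ be an equivariant trivialization. Taking $Y'=\one$ in (T2) shows that $\eta$ is right $L$-linear. By \eqref{delta}, $\lambda_Y$ then satisfies \eqref{hopfmodule}. By (T1) it is counital. It is also coassociative, since naturality gives
\[
(\id\ot\lambda_Y)\lambda_Y
=T\big((\eta_Y\ot\id)c_{TY}\big)\delta_Y
=(\Delta\ot\id)\lambda_Y .
\]
Let $UY$ be its subobject of coinvariants. It is a $T$-subcomodule, because $\lambda_Y$ is a map of $T$-comodules. Descent gives (L2) and $U\one=K$. Applying the counit of $T$ to $\lambda_Y(u)=\overline1\ot u$ gives $\eta(u)=\varepsilon(u)\ot\overline1$, so \eqref{eta} holds.

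By (T3), $UY$ is also the subobject of coinvariants of $c_{TY}$. Now $c$ is natural for comodule maps. Hence, if $c_Z=\id\ot\overline1$, every comodule map $Z\to TY'$ lands in $UY'$. Applying this to $\rho_Z$ for $Z=UY$ proves (L3). By (T2), the condition $c_Z=\id\ot\overline1$ is preserved by tensor products. So the same observation applies to $m:UY\ot UY'\to T(Y\ot Y')$ and proves (L1). Applied to $\rho_Z$ in general, it shows that $c_Z=\id\ot\overline1$ implies $Z\in\cD_U$. The reverse implication follows from \eqref{eta}.
\end{proof}

\begin{theorem}\label{main}
Let $\comod L\to\cB\to\cC$ be an exact sequence of tensor categories over any field. The tensor subcategories of $\cB$ are in bijection with the triples $(\cE,K,U)$, where
\begin{enumerate}
\item $\cE\le\cC$ is an invariant tensor subcategory;
\item $K\le L$ is a Hopf subalgebra;
\item $U$ is a lifting of $\cE$ over $K$.
\end{enumerate}
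Whenever $L$ is faithfully flat over $K$, the lifting may be replaced by an equivariant trivialization $\eta$, and the subcategory is
\[
\cD(\cE,K,\eta)=\{Z\in\cB:\ FZ\in\cE,\ \eta_Z\rho_Z=\id\ot\overline1\}.
\]
This applies to every $K$ if $L$ is commutative, finite-dimensional, cosemisimple or pointed.
\end{theorem}

\begin{proof}
Sort the subcategories by type and apply Lemmas \ref{liftings} and \ref{trivializations}. Hopf algebras in the four listed classes are faithfully flat over their Hopf subalgebras, by \cite{Ta}, \cite{NZ}, \cite{Ch} and \cite{Ra} respectively.
\end{proof}

\begin{corollary}
Put $\cA=\comod L$.
\begin{enumerate}
\item Suppose that $L$ is faithfully flat over $K$ and $K'$. Then $\cD(\cE,K,\eta)\le\cD(\cE',K',\eta')$ if and only if $\cE\le\cE'$, $K\le K'$, and $\eta'|_\cE$ is the composite of $\eta$ with $L/K^+L\to L/K'^+L$.
\item If $\cB$ is finite and $\ku$ is algebraically closed, a subcategory of type $(\cE,K)$ has Frobenius--Perron dimension $\dim K\cdot\FPdim\cE$.
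\item For all $\cD_1\le\cD_2\le\cB$ we have $\cD_1\vee(\cA\cap\cD_2)=(\cD_1\vee\cA)\cap\cD_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the conditions suffice by the description of the subcategories. Conversely, an inclusion gives $U\subseteq U'$ on $\cE$, and \eqref{eta} applies. Part (2) follows from Corollary \ref{second} and the multiplicativity of $\FPdim$ in exact sequences \cite{BN,EG}.

In (3), the left side is contained in the right side, and both have the same type. By Corollary \ref{second} we may take the right side as $\cB$. Then $K=L$, and (L2) forces $U=T$.
\end{proof}

The identity in (3) was proved in \cite{SY} for central subcategories of finite tensor categories.

\section{Group schemes and infinite groups}\label{groups}

\subsection{Affine group schemes}

Let $G$ be an affine group scheme, not necessarily reduced or of finite type. An \emph{action} of $G$ on $\cC$ assigns to each commutative algebra $B$ an action $(g_*,\ \mu_{g,h}:g_*h_*\cong(gh)_*)$ of $G(B)$ on the $B$-modules in $\widehat\cC$, by $B$-linear monoidal autoequivalences. These actions must be coherently compatible with extension of scalars. By adjunction they are then compatible with restriction of scalars. We abbreviate $Y\ot B$ to $Y$.

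An object of $\cC^G$ is an object $Y\in\cC$ with isomorphisms $u_g:g_*Y\to Y$, natural in $B$, such that $u_{gh}\mu_{g,h}=u_g\,g_*(u_h)$. For finite group schemes, compare \cite{BN2}. A subcategory $\cE$ is \emph{$G$-invariant} if $g_*Y\in\widehat\cE$ for all $Y\in\cE$ and all points $g$.

Let $H\le G$ be a closed normal subgroup scheme. A \emph{$G$-equivariant trivialization} of $H$ on $\cE$ is a family of monoidal natural isomorphisms $\eta_h:h_*\cong\id$ on the $B$-modules in $\widehat\cE$, for $h\in H(B)$. It must be natural in $B$ and satisfy
\begin{align}
\eta^Y_{hh'}\,\mu_{h,h'}&=\eta^Y_h\,h_*(\eta^Y_{h'}),\label{g1}\\
g_*(\eta_h^Y)\,\mu_{g,h}^{-1}&=\eta^{g_*Y}_{ghg^{-1}}\,\mu_{ghg^{-1},g}^{-1}\label{g2}
\end{align}
for $h,h'\in H(B)$ and $g\in G(B)$. For a finite constant group these are the conditions of \cite{GJ}.

\begin{theorem}\label{schemes}
Let an affine group scheme $G$ act on a tensor category $\cC$ over any field. The tensor subcategories of $\cC^G$ are in bijection with the triples $(\cE,H,\eta)$, where
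\begin{enumerate}
\item $\cE\le\cC$ is a $G$-invariant tensor subcategory;
\item $H\le G$ is a closed normal subgroup scheme;
\item $\eta$ trivializes the action of $H$ on $\cE$ $G$-equivariantly.
\end{enumerate}
The subcategory consists of the $(Y,u)$ with $Y\in\cE$ and $u_h=\eta_h^Y$ for all points $h$ of $H$.
\end{theorem}

\begin{proof}
Let $\gamma\in G(\mathcal O(G))$ be the universal point, and put $TY=\gamma_*(Y\ot\mathcal O(G))$. This functor is exact and preserves colimits. Its base change along a point $g$ is $g_*Y$, and $TTY=g_*g'_*Y$ for the universal pair $(g,g')$. So $\mu^{-1}$ and evaluation at the identity make $T$ a monoidal comonad. By Yoneda's lemma, its comodules in $\cC$ are the equivariant objects, with coaction given by the maps $u_g^{-1}$. Thus $\cC^G$ is abelian. It is rigid because monoidal functors preserve duals.

Let $Z$ be a comodule in $\widehat\cC$, and let $Y\subseteq Z$ have finite length. Then $\rho(Y)\subseteq TY'$ for some $Y'\subseteq Z$ of finite length. The subcomodule $\rho^{-1}(TY')$ contains $Y$, and the counit axiom shows that it lies in $Y'$. So every comodule is a union of objects of $\cC^G$. Hence $T=FR$ for the forgetful functor $F$.

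Since $T\one$ is trivial and $\varepsilon$ is onto, $F$ is normal and dominant. Here $L=\mathcal O(G)$, with the opposite of the usual coproduct in our conventions. By \cite{Ta}, its Hopf subalgebras are the algebras $K=\mathcal O(G/H)$, and $\bL=\mathcal O(H)$. The two notions of invariance agree.

It remains to translate Definition \ref{trivdef}. An $L$-linear natural map $TY\to Y\ot\mathcal O(H)$ is the same as a natural family $\eta_h^Y:h_*Y\to Y$. Such a family extends from free $B$-modules to all $B$-modules by presentations. Condition (T2) says that each $\eta_h$ is monoidal. At a point $(h,g)$ of $H\times G$, the maps $c_{TY}$ and $\lambda_Y$ are
\[
\eta_h^{g_*Y}\mu_{h,g}^{-1}\qquad\text{and}\qquad g_*(\eta_h^Y)\mu_{g,h}^{-1},
\]
and $\kappa$ substitutes $ghg^{-1}$ for $h$. Thus (T1) is \eqref{g1} together with the unit condition, and these force $\eta_h$ to be invertible. Condition (T3) is \eqref{g2}. Now apply Theorem \ref{main}.
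\end{proof}

\subsection{Infinite groups}

Let an abstract group $\Gamma$ act on $\cC$ by tensor autoequivalences, and let $\cC'$ be the image of $F:\cC^\Gamma\to\cC$. The kernel of $F$ is the category of finite-dimensional representations of $\Gamma$. So $L$ is the function algebra of the proalgebraic completion $\Gamma^{\mathrm{alg}}$.

\begin{corollary}\label{abstract}
The sequence $\Rep\Gamma\to\cC^\Gamma\to\cC'$ is exact. The tensor subcategories of $\cC^\Gamma$ correspond to triples $(\cE,H,\eta)$, where $\cE\le\cC'$ is invariant, $H\le\Gamma^{\mathrm{alg}}$ is a closed normal subgroup scheme, and $\eta$ is an equivariant trivialization of $\cE$ over $\mathcal O(\Gamma^{\mathrm{alg}}/H)$.
\end{corollary}

\begin{proof}
The structure maps of an equivariant object preserve its largest trivial subobject and its socle in $\cC$. Hence $F$ is normal and sends simple objects to semisimple ones. Apply Theorems \ref{criterion} and \ref{main}.
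\end{proof}

\section{The lattice of Hopf subalgebras of an extension}\label{applications}

\subsection{The second isomorphism theorem}

Let $\sH$ be a Hopf algebra that is faithfully flat over a normal Hopf subalgebra $L$, and let $p:\sH\to\sH/\sH L^+$ be the quotient map. The three comodule categories form an exact sequence \cite{BN}, and $TY$ is the cotensor product $Y\square\sH$ over the quotient. Theorem \ref{main} therefore parameterizes the Hopf subalgebras of $\sH$. Each of them is again an extension.

\begin{corollary}\label{hopf}
Let $D\le\sH$ be any Hopf subalgebra and put $K=D\cap L$. Then $p$ induces an isomorphism $D/DK^+\cong p(D)$, multiplication $D\ot_KL\to\sH$ is injective, and $D$ is faithfully flat over $K$.
\end{corollary}

\begin{proof}
The image of $\comod D$ is $\comod p(D)$, and its lifting is $UY=Y\square D$. We have $U(p(D))=D$ and $T(p(D))\subseteq\sH$, so (L2) gives the injectivity. By Corollary \ref{second} and Lemma \ref{exactR}, the functor $M\mapsto M/MK^+$ is an equivalence from right $K$-modules in $D$-comodules to $p(D)$-comodules, with inverse $U$. This gives $D/DK^+\cong p(D)$.

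For a right $K$-module $N$, give $N\ot D$ the diagonal action and the coaction of $D$. The map $\id\ot S$ identifies its image under the equivalence with $N\ot_KD$. So $-\ot_KD$ is exact and faithful. The antipode gives the same on the other side.
\end{proof}

\subsection{Bicrossed products}

Let $\Sigma=\Gamma G$ be an exact factorization of a group, with $G$ finite. Write $gx=(g\triangleright x)(g\triangleleft x)$ for $g\in G$ and $x\in\Gamma$. A compatible pair of normalized cocycles $(\beta,\mu)$ defines a Hopf algebra $\sH=\ku^G\#^\beta_\mu\ku\Gamma$, which is an extension of $\ku\Gamma$ by $L=\ku^G$ \cite{Ma}. In terms of the minimal idempotents $e_g\in\ku^G$, its structure is
\begin{align*}
(e_g\#x)(e_h\#y)&=\delta_{g\triangleleft x,h}\,\beta_g^{x,y}\,e_g\#xy,\\
\Delta(e_g\#x)&=\sum_{ab=g}\mu^x_{a,b}\,\big(e_a\#(b\triangleright x)\big)\ot(e_b\#x).
\end{align*}

\begin{theorem}\label{bicrossed}
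Over any field, the Hopf subalgebras of $\ku^G\#^\beta_\mu\ku\Gamma$ are in bijection with the triples $(M,H,\eta)$, where
\begin{enumerate}
\item $M\le\Gamma$ is a subgroup with $G\triangleright M=M$;
\item $H\le G$ is a normal subgroup that fixes $M$ pointwise and satisfies $H\triangleleft M=H$;
\item $\eta:H\times M\to\ku^\times$ satisfies, for $a,b\in H$, $g\in G$ and $x,y\in M$,
\begin{gather*}
\eta_a^x\eta_b^x=\mu_{a,b}^x\,\eta_{ab}^x,\qquad
\eta_b^{xy}=\beta_b^{x,y}\,\eta_b^x\,\eta_{b\triangleleft x}^y,\\
\mu^x_{g,b}\,\eta^{g\triangleright x}_{gbg^{-1}}=\mu^x_{gbg^{-1},g}\,\eta^x_b .
\end{gather*}
\end{enumerate}
The Hopf subalgebra is spanned by the elements $\sum_{b\in H}\eta_b^x(\mu^x_{g,b})^{-1}e_{gb}\#x$, for $g\in G$ and $x\in M$.
\end{theorem}

\begin{proof}
Here $\cC=\Vect_\Gamma$. The object $T(x)$ is spanned by the $e_g\#y$ with $g\triangleright y=x$, and $e_g\#y$ has degree $y$. The maps $m$ and $\delta$ are the product and coproduct of $\sH$. So the invariant subcategories are the $\Vect_M$ with $M$ as in (1). Also $K=\ku^{G/H}$ and $\bL=\ku^H$ for a normal subgroup $H$.

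A natural transformation $TY\to Y\ot\bL$ is a linear map $\vartheta:\ku^G\#\ku M\to\ku^H$ that kills $e_g\#x$ whenever $g\triangleright x\ne x$. In these terms, $c(v)=v_1\ot\vartheta(v_2)$ and $\lambda(v)=\vartheta(v_1)\ot v_2$. The linearity conditions contained in (T2) force
\[
\vartheta(e_g\#x)=\theta_g^x\,e_{g\triangleleft x},
\]
with $\theta^x_g=0$ unless $g\in H$, $g\triangleleft x\in H$ and $g\triangleright x=x$.

Condition (T1) says that $\vartheta$ is a coalgebra map. Thus $\theta_1^x=1$. Since $\Delta(e_1)$ has $|H|$ terms in $\ku^H\ot\ku^H$, applying $\vartheta\ot\vartheta$ to $\Delta(e_1\#x)$ shows that $\theta_b^x\ne0$ for all $b\in H$. This proves (2). Given (2), conditions (T1) and (T2) become
\[
\theta^x_{ab}=\mu^x_{a,b}\theta_a^x\theta_b^x,\qquad
\beta_b^{x,y}\theta_b^{xy}=\theta_b^x\theta^y_{b\triangleleft x}.
\]

For (T3), let $b\in H$, and put $a=gbg^{-1}$ and $w=g\triangleleft x$. The terms of $\lambda(e_{gb}\#x)$ and $\kappa c(e_{gb}\#x)$ with second factor $e_g\#x$ have first factors
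\[
\mu^x_{a,g}\,\theta_a^{g\triangleright x}\,e_{a\triangleleft(g\triangleright x)}
\qquad\text{and}\qquad
\mu^x_{g,b}\,\theta_b^x\,e_{w(b\triangleleft x)w^{-1}} .
\]
Expanding $(ag)\triangleleft x=(gb)\triangleleft x$ shows that the two idempotents agree. So (T3) is the equality of the two coefficients. Putting $\eta=\theta^{-1}$ gives (3).

By Theorem \ref{main}, the Hopf subalgebra is the set of $v\in\ku^G\#\ku M$ with $c(v)=v\ot1$. For $v=\sum C_g^x\,e_g\#x$, this condition reads $C^x_{gb}\mu^x_{g,b}\theta_b^x=C^x_g$. Its solutions are spanned by the stated elements.
\end{proof}

\subsection{Concrete example}

Take $\beta=\mu=1$. Condition (1) says that $\Sigma'=MG$ is a subgroup of $\Sigma$. Condition (2) says that $H$ is normal in $\Sigma'$, and then $b\triangleleft x=x^{-1}bx$. Condition (3) says that $xg\mapsto\eta^x$ is a $1$-cocycle $\Sigma'\to\Hom(H,\ku^\times)$ for the conjugation action. Hence a Hopf subalgebra of $\ku^G\#\ku\Gamma$ amounts to an intermediate group $G\le\Sigma'\le\Sigma$, a normal subgroup $H$ of $\Sigma'$ contained in $G$, and a $1$-cocycle $\Sigma'\to\Hom(H,\ku^\times)$ that is trivial on $G$.

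For instance, let $\Sigma=S_n$ and $G=S_{n-1}$, and let $\Gamma$ be generated by an $n$-cycle. Then $G$ is maximal and contains no nontrivial normal subgroup of $\Sigma$. So every proper Hopf subalgebra of $\ku^G\#\ku\Gamma$ lies in $\ku^G$.

\end{document}
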